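# Orbital Magnetization and the Exact Response of the Lowest Landau Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon, Stern and Halperin proposed that the singular dependence of quantum Hall response functions on the band mass $m_b$ comes entirely from a Bohr magneton carried by each particle. We prove this for electrons with a smooth screened repulsion, at finite wavevector and complex frequency, with bounds independent of the size of the system. No gap or Fermi liquid assumption is made, and temperature and disorder are allowed. We also determine the finite part of the full response matrix, up to an error $O(m_b)$, in terms of explicit lowest Landau level operators. It follows that the irreducible response of magnetized composite fermions has a finite limit as $m_b\to0$.

---

The partially filled Landau level is most often described in terms of composite fermions [1]. In the Chern–Simons version of this description it is hard to take the limit of small band mass, in which the electrons are confined to the lowest Landau level (LLL). Simon, Stern and Halperin (SSH) [2] found that the standard approximations [1,3] miss the terms in the response that diverge in this limit. They restored these terms by giving each fermion an orbital moment $\mu_b$, which led to the approximation called M²RPA. They further conjectured that the response left after removing this moment is exactly regular as $m_b\to0$.

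Later work has supported this picture. Son and collaborators [4] recognized the magnetized particle as an electron with $g=2$, whose action has a formally regular massless limit. Levin and Son [5] used this limit and particle-hole symmetry to relate the Hall and density responses at $\nu=\frac12$, and showed that M²RPA violates the relation. Related identities appear in Ref. [6]. The LLL current has been studied by canonical transformation [7,8], and Rajaraman and Sondhi [8] expressed it as a sum over intermediate states. Long wavelength forms of the current and stress are also known [9].

To our knowledge none of these treatments controls the error at fixed filling fraction. The interaction energy is extensive, so in a large system no many-body gap separates the LLL from the other states. Perturbation theory based on the absence of level crossings [8] therefore does not apply.

In this paper we prove the SSH conjecture uniformly in the size of the system, and we find the term of order $m_b^0$ in all four components of the response. The proof uses only the stability of the equilibrium state, so it applies equally to compressible and incompressible phases.

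We set $\hbar=e=c=B=1$, so that $\omega_c=1/m_b$ and $\mu_b=1/2m_b$. Spin polarized electrons move on a rectangular torus of area $\mathcal A=2\pi N_\phi$, with sides at least 1. With $a=(\pi_x+i\pi_y)/\sqrt2$, the Hamiltonian is

$$H=\frac{\mathcal N}{m_b}+V,\qquad \mathcal N=\sum_i a_i^\dagger a_i,\qquad V=\sum_{i<j}v(\mathbf r_i-\mathbf r_j)+\sum_i u(\mathbf r_i).\tag{1}$$

The pair potential is the periodization of an even function obeying

$$v>0,\qquad \int v\,d^2r<\infty,\qquad |\partial^\gamma v|\le C_\gamma v\quad\text{for all derivatives }\partial^\gamma.\tag{2}$$

An example is the Coulomb interaction in a layer of thickness $w$ at any distance $d$ from a gate, $v\propto(r^2+w^2)^{-1/2}-(r^2+w^2+4d^2)^{-1/2}$. The disorder potential $u$ and its derivatives are bounded. We add a constant so that $u\ge1$.

The state $\langle\cdot\rangle$ is the Gibbs state of $H-\zeta N$ with $T\le T_0$ and $\zeta\le\zeta_0$, where $\zeta_0>0$. At $T=0$ it may be any mixture of ground states. This covers every mean filling $\nu<1$. Indeed, convexity of the free energy gives $\zeta\le[F(N_\phi)-F(N)]/(N_\phi-N)$, and the numerator is $O(\mathcal A)$.

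We apply potentials $(A_0,A_y)$ proportional to $e^{iqx-i\omega t}$, with $0<q\le q_0$ and $\operatorname{Im}\omega>0$. They couple to $X_0=\rho=\sum_ie^{iqx_i}$ and $X_1=m_b^{-1}\sum_i\pi_{yi}e^{iqx_i}$. Writing $L=[H,\cdot]$ and $n_e=\langle N\rangle/\mathcal A$, the Kubo formula is

$$K_{\mu\nu}=\chi(X_\mu,X_\nu)-\frac{n_e}{m_b}\delta_{\mu1}\delta_{\nu1},\qquad \chi(X,Y)=\big(X\big|(L-\omega)^{-1}Y\big),\qquad (X|Y)=\frac{\langle[X^\dagger,Y]\rangle}{\mathcal A}.\tag{3}$$

All estimates below hold for $m_b$ below a fixed threshold and are *uniform*. This means that the constants depend only on $v$, the bounds on $u$, the numbers $T_0,\zeta_0,q_0$, and a compact set of frequencies in the upper half plane.

Removing the magnetization current from $X_1$ leaves the transport current

$$j=X_1+iq\mu_b\rho=\frac J{m_b},\qquad J=\frac i{\sqrt2}\sum_i\big(a_i^\dagger e^{iqx_i}-e^{iqx_i}a_i\big).\tag{4}$$

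If $\tilde K$ denotes Eq. (3) with $j$ in place of $X_1$, then

$$K=M\tilde KM^\dagger,\qquad M=\begin{pmatrix}1&0\\ iq\mu_b&1\end{pmatrix}.\tag{5}$$

The chain of definitions in Ref. [2] amounts to

$$\tilde K^{-1}=[\tilde\Pi^*]^{-1}+\mathcal F_1+U,\qquad \mathcal F_1=\frac{m^*-m_b}{n_e}\operatorname{diag}\Big(\frac{\omega^2}{q^2},\,1\Big).\tag{6}$$

Here $U_{00}=v(q)$, $U_{11}=0$, and the off-diagonal entries of $U$ are the Chern–Simons terms $\pm2\pi i\tilde\phi/q$. Signs depend on conventions and will not matter. M²RPA replaces $\tilde\Pi^*$ by the response of free fermions of mass $m^*$. The conjecture is that the exact $\tilde\Pi^*$ is regular as $m_b\to0$.

The difficulty is that $j$ is itself of order $1/m_b$. One expects a fraction of order $m_b^2$ of the electrons to occupy higher levels, and $\tilde K_{11}$ contains two factors of $j$. Convergence of the state or of the dynamics to the LLL is therefore not enough to determine $\tilde K$.

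To state the results, let $P$ be the one-particle LLL projector, $Q=1-P$, and $e_{\mathbf k}=e^{i\mathbf k\cdot\mathbf r}$. Define the one-body operators

$$D=\frac iq(Qe_qP-Pe_qQ),\qquad E=\frac{P\Lambda Q-Q\Lambda P}{q^2},\qquad \Lambda=e_qPe_{-q}+e_{-q}Pe_q,\tag{7}$$

with a sum over particles understood. A bar keeps those terms of a normal ordered operator that contain only LLL creation and annihilation operators. We put

$$Y_0=\bar\rho,\qquad Y_1=\overline{[D,V]},\qquad \Gamma=\overline{[D^\dagger,[D,V]]}+\overline{[E,V]}.\tag{8}$$

None of these depends on $m_b$. Our main result is the following.

**(I)** *Uniformly in the size of the system,*

$$\tilde K_{\mu\nu}=\chi(Y_\mu,Y_\nu)+\mathcal C_{\mu\nu}+O(m_b),\qquad \mathcal C=\begin{pmatrix}0&i\kappa\\-i\kappa&\langle\Gamma\rangle/\mathcal A\end{pmatrix},\qquad \kappa=\frac{2n_e}q\big(1-e^{-q^2/2}\big).\tag{9}$$

*Both terms are uniformly bounded, so every divergence of $K$ is contained in $M$.*

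Without disorder the operators in Eq. (8) can be written through the projected densities $\bar\rho_{\mathbf k}=\sum_i(Pe_{\mathbf k}P)_i$:

$$Y_1=\frac{2i}{q\mathcal A}\sum_{\mathbf k}v(\mathbf k)f_{\mathbf k}:\!\bar\rho_{\mathbf k+\mathbf q}\bar\rho_{-\mathbf k}\!:\,,\tag{10}$$

$$\Gamma=-\frac2{q^2\mathcal A}\sum_{\mathbf k}v(\mathbf k)\Big[g_{\mathbf k}:\!\bar\rho_{\mathbf k}\bar\rho_{-\mathbf k}\!:+\,2f_{\mathbf k}^2:\!\bar\rho_{\mathbf k+\mathbf q}\bar\rho_{-\mathbf k-\mathbf q}\!:\Big],\tag{11}$$

where

$$f_{\mathbf k}=e^{qk_x/2}\cos\frac{qk_y}2-1,\qquad g_{\mathbf k}=e^{-q^2/2}\Big[3+\cos qk_y-4\cosh\frac{qk_x}2\cos\frac{qk_y}2\Big].\tag{12}$$

The contact term $\mathcal C$ is thus fixed by the density and the projected static structure factor.

In Eq. (9) the operators $Y_\mu$ still evolve with the full Hamiltonian. The second result removes this dependence. Let $\bar L=[\bar V,\cdot]$, and define the equal-time LLL correlations $(\mathcal M_k)_{\mu\nu}=(Y_\mu|\bar L^kY_\nu)$.

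**(II)** *Let $m_b\to0$, with the size fixed or growing at any rate, along a sequence on which $q$, $n_e$, $\mathcal C$ and all $\mathcal M_k$ converge. Every sequence has such a subsequence. Then*

$$\tilde K\to\bar K=\mathcal C-\frac{\mathcal M_0}\omega+\frac1\omega\int\frac{d\bar\tau(\lambda)}{\lambda-\omega},\tag{13}$$

*where $\bar\tau$ is the unique positive matrix measure with $\int\lambda^kd\bar\tau=\mathcal M_{k+1}$.*

The last two terms are the Kubo function of $Y_\mu$ for the projected Hamiltonian $\bar V$, written in terms of its moments.

The proof has five steps. At any fixed size the eigenfunctions are smooth and the state has all moments of $H$ and $N$, so the expressions we manipulate are finite. Only uniformity is at issue.

*The first step bounds the occupation of high Landau levels.* For any operator $A$ and real $s$,

$$\langle A^\dagger[H-\zeta N,A]\rangle\ge-s\langle A^\dagger A\rangle-Te^{-1-s/T}\langle AA^\dagger\rangle.\tag{14}$$

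At $T=0$ one takes $s\ge0$ and drops the last term. This is a linear form of the energy–entropy inequality [10]. It follows by inserting eigenstates and using $y\ge-e^{-1-y}$.

Let $A$ annihilate an orbital in level $n$, and take $s=n/2m_b$. Sum over an orthonormal basis with the weight $w_p(n)=n(n-1)\cdots(n-p+1)$, which is the eigenvalue of $a^{\dagger p}a^p$. This gives

$$\sum_i\Big\langle a_i^{\dagger p}a_i^p\Big(\frac{a_i^\dagger a_i}{2m_b}-\zeta+W_i\Big)\Big\rangle\le C_p\mathcal A,\qquad W_i=u(\mathbf r_i)+\sum_{j\ne i}v(\mathbf r_i-\mathbf r_j).\tag{15}$$

Put $t_p=\sum_i\langle a_i^{\dagger p}W_ia_i^p\rangle\ge0$. Commuting $a_i^p$ through $W_i$ produces derivatives of $W_i$, which are bounded by $CW_i$ because of Eq. (2). By the Schwarz inequality, the $W$ term in Eq. (15) is therefore at least

$$t_p-C\sum_{k<p}\sqrt{t_pt_k}\;\ge\;\tfrac12t_p-C'\sum_{k<p}t_k .$$

Let $N_n$ be the mean number of electrons in level $n$, so that $N_0\le N_\phi$. For $m_b\le1/(4\zeta_0)$ we obtain

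$$\frac1{4m_b}\sum_nn\,w_p(n)N_n+\frac{t_p}2\le C_p\Big(\mathcal A+\sum_{k<p}t_k\Big).$$

Induction on $p$ now gives, for every $p$,

$$N_n\le C_p\,m_b\,n^{-p}\mathcal A\qquad(n\ge1).\tag{16}$$

*The second step sets up a class of local operators.* As in Ref. [11], we express locality with magnetic coherent states. For $\alpha=(n,\mathbf R)$, let $\phi_\alpha$ be the periodized state $a^{\dagger n}\phi_{0,\mathbf R}/\sqrt{n!}$, where $\phi_{0,\mathbf R}$ is the LLL Gaussian centered at $\mathbf R$. These states resolve the identity with $\sum_\alpha=\sum_n\int d^2R/2\pi$. Their overlaps are diagonal in $n$ and bounded by a periodized Gaussian. The annihilators $c_\alpha$ therefore have uniformly bounded norms.

Consider a number conserving term $\sum x(\alpha_1,\dots;\beta_1,\dots)\,c^\dagger_{\alpha_1}\cdots c_{\beta_1}\cdots$, and call its labels legs. Let $n_{\rm out}$ be one plus the sum of the creators' levels, and define $n_{\rm in}$ likewise for the annihilators. Let $\|x\|_1$ be the integral of $|x|$ over the positions of all legs but one, maximized over that leg and its position. We call a finite sum of such terms *regular* if for each $s$ there are uniform constants $p,C$ with

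$$\|x\|_1\le C\min\big(n_{\rm in}^p\,n_{\rm out}^{-s},\;n_{\rm out}^p\,n_{\rm in}^{-s}\big).\tag{17}$$

A *field* is a family $A_\alpha$ with a kernel of the same kind, in which one creator is deleted and its label $\alpha$ is left free. The family $c_\alpha$ is an example. We need three facts.

(a) The operators $\mathcal N$, $V$, $\rho$ and $J$ are regular.

For $V$, take absolute values in $\langle\phi_{\alpha_1}\phi_{\alpha_2}|v|\phi_{\beta_1}\phi_{\beta_2}\rangle$ and integrate over three positions. The result is at most $C\int v$ times the four $L^1$ norms of the orbitals, each of which is $O(1+n)$. Multiplying the matrix element by $n_{\rm out}^s$ amounts to inserting number operators on the left. Commuting them to the right gives derivatives of $v$ and ladder operators, at the cost of a factor $Cn_{\rm in}^s$. As $s$ is arbitrary, this and the adjoint argument prove Eq. (17). The one-body operators are treated in the same way.

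(b) Let $X,Y$ be regular and let $A,B$ be fields. Then $[X,Y]$ and $\sum_\alpha A_\alpha^\dagger B_\alpha$ are regular, and $[X,A_\alpha]$ is a field.

After normal ordering, each term joins $r\ge1$ incoming legs of a kernel $x$ to outgoing legs of a kernel $y$. Use one joining line to perform the position integrals and bound the other lines by a constant. This leaves $C\|x\|_1\|y\|_1$, summed over $r$ levels. The level counts satisfy $n^x_{\rm in}\le n_{\rm in}n^y_{\rm out}$, $n^y_{\rm in}\le n_{\rm in}$ and $n_{\rm out}\le n^x_{\rm out}n^y_{\rm out}$. Apply Eq. (17) to $x$ with exponents $(p,s)$, and to $y$ with exponents $(p',s')$ where $s'>p+s+r$. The sum converges and is at most $Cn_{\rm in}^{p+p'}n_{\rm out}^{-s}$. The other bound follows by taking adjoints.

(c) A regular operator obeys $|\langle X\rangle|\le C\mathcal A$.

In each monomial, anticommute the leg $\alpha$ of highest level to the outside. The expectation value is then at most $C\langle c_\alpha^\dagger c_\alpha\rangle^{1/2}$. Integrate over the other positions, and then over that of $\alpha$. The Schwarz inequality gives $(\mathcal AN_n)^{1/2}$ times a polynomial in $n$, and this is summable by Eq. (16).

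*The third step shows that suitably dressed higher levels are empty to all orders.* Call a leg excited if $n\ge1$, and write

$$X=\bar X+X_++X_-+X_*,\qquad X_\pm\equiv X_++X_- .$$

The four types have, respectively, no excited legs (type 0), excited creators only, excited annihilators only, and both. In a product, the creators of the left factor and the annihilators of the right factor are never contracted. This gives three rules:

- $\overline{[X_*,Y]}=0$ for every $Y$.
- $[X_*,Y]$ is of type $*$ if $Y$ is of type 0 or $*$.
- $[\bar X,Y_\pm]$ is of type $\pm$.

The map $\delta=[\mathcal N,\cdot]$ multiplies kernels by $n_{\rm out}-n_{\rm in}$. It preserves types, annihilates type 0, and is invertible on type $\pm$. In particular,

$$\overline{[\delta X,Y]}=-\overline{[X,\delta Y]}.\tag{18}$$

We now make the usual canonical transformation [7,8], in its local form [12]. Let $S=\sum_{k\ge1}m_b^kS_k$, and write $\mathcal UX=e^SXe^{-S}$ and $X^\circ=e^{-S}Xe^S$. The coefficient of $m_b^{k-1}$ in $H^\circ$ is $\delta S_k$ plus a Hermitian regular operator built from earlier terms. We choose $S_k$, anti-Hermitian and of type $\pm$, to cancel its $\pm$ part. Then

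$$h\equiv H^\circ=\frac{\mathcal N}{m_b}+\bar h+h_*,\qquad \bar h+h_*=\bar V+V_*+O(m_b),\qquad \delta S_1=-V_\pm .\tag{19}$$

These series are formal, and we do not assume that they converge. In every estimate they are cut off at a finite order. By (b) and (c), an identity between series then holds in expectation with an error per unit area of as high an order in $m_b$ as we wish. We write $\simeq$ for equality up to such errors.

The key claim is that, for regular $X$,

$$\bar X=0\quad\Longrightarrow\quad\langle\mathcal UX\rangle\simeq0.\tag{20}$$

To prove it, define $|A|^2=\mathcal A^{-1}\sum_\alpha\langle A_\alpha^\dagger A_\alpha\rangle$ for fields, with $\alpha$ running over excited labels. Call a field *lowering* if each of its monomials contains an excited annihilator.

Suppose that $\langle\mathcal UX_*\rangle=O(m_b^k\mathcal A)$ for every regular operator of type $*$. This holds for $k=0$ by (c). If $A$ is lowering, then $\sum A_\alpha^\dagger A_\alpha$ is of type $*$. Since $\mathcal U$ respects products and adjoints, $|\mathcal UA|=O(m_b^{k/2})$.

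For excited $\alpha$, Eq. (19) gives

$$[H,\mathcal Uc_\alpha]=-\frac n{m_b}\,\mathcal Uc_\alpha+\mathcal Ur_\alpha,\qquad r_\alpha=[h_*,c_\alpha],$$

and $r$ is lowering. We use this as in the pull-through method of field theory [13]. Insert $A=\mathcal Uc_\alpha$ and $s=n/2m_b$ in Eq. (14), and sum over $\alpha$. The kernels of $S_k$ decay rapidly in all levels, so the truncated $\mathcal Uc_\alpha$ have bounded operator norms. The thermal term is therefore exponentially small, and up to negligible errors

$$\frac{|\mathcal Uc|^2}{4m_b}\le|\mathcal Uc|\,|\mathcal Ur|,\qquad\text{so that}\qquad|\mathcal Uc|=O(m_b^{1+k/2}).\tag{21}$$

Any operator of type $*$ can be written as $\sum A_\alpha^\dagger c_\alpha$, with $\alpha$ excited and $A$ lowering, by moving an excited annihilator to the right end. Hence

$$|\langle\mathcal UX_*\rangle|\le\mathcal A\,|\mathcal UA|\,|\mathcal Uc|=O(m_b^{k+1}\mathcal A).$$

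This closes the induction and also shows that $|\mathcal Uc|\simeq0$. An operator of type $-$ has the same form with a general field $A$, for which $|\mathcal UA|=O(1)$. Type $+$ follows by taking adjoints. This proves Eq. (20).

*The fourth step converts this static estimate into a dynamical one.* Let $p_a$ be the probability of the eigenstate $a$. For number conserving operators,

$$\big(X\big|f(L)Y\big)=\mathcal A^{-1}\sum_{ab}(p_b-p_a)\,X_{ab}^*Y_{ab}\,f(E_a-E_b).$$

Since $(p_b-p_a)(E_a-E_b)\ge0$, the relation $\int f\,d\tau_{XY}=(X|Lf(L)Y)$ defines a positive matrix of measures. Its mass is Bogoliubov's double commutator $\|X\|^2=(X|LX)$. We thus have

$$\chi(X,Y)=-\frac{(X|Y)}\omega+\frac1\omega\int\frac{d\tau_{XY}(\lambda)}{\lambda-\omega},\qquad |\chi(X,Y)|\le\frac{|(X|Y)|}{|\omega|}+\frac{\|X\|\,\|Y\|}{|\omega|\operatorname{Im}\omega}.\tag{22}$$

The bound involves only equal-time commutators, so it needs no assumption about the decay of correlations.

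By (b) and (c), a regular $X$ has $\|X\|=O(m_b^{-1/2})$. Truncation errors therefore remain negligible inside $\chi$. For $X$ of type 0, both $\|X\|$ and $\|\mathcal UX\|$ are $O(1)$, because $\delta X=0$. For type $*$, neither $[X_*^\dagger,[h,X_*]]$ nor $[Y^\dagger,X_*]$ has a type 0 part. Equations (20) and (22) then show that $\chi\simeq0$ whenever either argument is $\mathcal UX_*$.

It remains to remove the $\pm$ parts. Given $Y$, we solve

$$\delta Z_Y=m_b\big(Y^\circ+\omega Z_Y-[\bar h+h_*,Z_Y]\big)_\pm\tag{23}$$

order by order for a series $Z_Y$ of type $\pm$. The commutator in Eq. (23) has no type 0 part, so

$$Y=\mathcal U\overline{Y^\circ}+(L-\omega)\,\mathcal UZ_Y+\mathcal U(\text{type }*).$$

Decompose $X$ in the same way, with $\omega^*$ in place of $\omega$. Stationarity gives $\chi(X,(L-\omega)Z)=(X|Z)$ and $\chi((L-\omega^*)Z,Y)=(Z|Y)$. The cross term $(\mathcal UZ_X|\mathcal U\overline{Y^\circ})$ is negligible by Eq. (20). We arrive at a reduction that is valid to all orders in $m_b$:

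$$\chi(X,Y)\simeq\chi\big(\mathcal U\overline{X^\circ},\,\mathcal U\overline{Y^\circ}\big)+\mathcal A^{-1}\big\langle\mathcal U\,\overline{[X^{\circ\dagger},Z_Y]}\big\rangle.\tag{24}$$

*The fifth step evaluates Eq. (24) for the density and the current.* The commutators $[a,e_q]=[a^\dagger,e_q]=qe_q/\sqrt2$ give

$$\bar J=0,\qquad J_\pm=\delta D.\tag{25}$$

The first identity removes the divergence from the LLL current. The second shows that $D$ is regular uniformly in $q$.

We have $\rho^\circ=\rho+O(m_b)$ and $j^\circ=J/m_b+[J,S_1]+O(m_b)$. Equations (18) and (19) give $\overline{[J,S_1]}=-\overline{[D,\delta S_1]}=Y_1$. The first term of Eq. (24) is therefore $\chi(\mathcal UY_\mu,\mathcal UY_\nu)+O(m_b)$. Applying Eq. (24) to the $Y_\mu$ themselves shows that this equals $\chi(Y_\mu,Y_\nu)+O(m_b)$. It is uniformly bounded by Eq. (22).

For the second term, Eq. (23) gives $Z_\rho=m_b\delta^{-1}\rho_\pm+O(m_b^2)$ and $Z_j=D+m_bZ_1+O(m_b^2)$, where

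$$\delta Z_1=\big([J,S_1]+\omega D+[D,\bar V+V_*]\big)_\pm .$$

The 00 entry is $O(m_b)$. Since $Pe_{\mp q}Qe_{\pm q}P=(1-e^{-q^2/2})P$, the 01 entry is, up to $O(m_b)$,

$$\overline{[\rho^\dagger,D]}=\frac{2i}q\big(1-e^{-q^2/2}\big)\bar N.$$

By Eq. (18) the 10 entry is its adjoint. Using Eq. (18) once more, the 11 entry is, up to $O(m_b)$,

$$\frac{\overline{[D^\dagger,\delta D]}}{m_b}+\omega\,\overline{[D^\dagger,D]}+\overline{[D^\dagger,[D,\bar V+V_*]]}+\Big(\overline{[D^\dagger,[J,S_1]]}+\text{h.c.}\Big).\tag{26}$$

The second term vanishes. The identity $Pe_{\mp q}a^\dagger a\,e_{\pm q}P=\frac12q^2P$ shows that the first term is $\bar N/m_b$. Because $\mathcal UN=N$, Eq. (20) gives $\langle\mathcal U\bar N\rangle\simeq\langle N\rangle$. The first term thus cancels the diamagnetic term of Eq. (3) to all orders.

In the last bracket we write $J=\delta D+J_*$. The part containing $\delta D$ is

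$$\overline{[D^\dagger,[\delta D,S_1]]}+\overline{[D,[\delta(D^\dagger),S_1]]}.$$

The one-body operator $[D,\delta(D^\dagger)]$ has only types 0 and $*$. The Jacobi identity therefore turns the second term into $\overline{[\delta(D^\dagger),[D,S_1]]}$. Equation (18) then reduces the sum to

$$-\overline{[D^\dagger,[D,\delta S_1]]}=\overline{[D^\dagger,[D,V_\pm]]}.$$

Together with the third term of Eq. (26), this gives $\overline{[D^\dagger,[D,V]]}$.

By the Jacobi identity, the part containing $J_*$ is $\overline{[G,S_1]}$, where $G=[D^\dagger,J_*]+\text{h.c.}$ is a one-body operator of type $\pm$. For one particle we have

$$QJe_{-q}P=\frac i{\sqrt2}a^\dagger P,\qquad JP=\frac iq\,a^\dagger a\,e_qP.$$

These relations and their images under $q\to-q$ give

$$QGP=-QJQD^\dagger P+QJ^\dagger QDP=-q^{-2}a^\dagger a\,\Lambda P .$$

Hence $G=\delta E$, and $\overline{[G,S_1]}=\overline{[E,V]}$ by Eq. (18). The finite part of Eq. (26) is therefore $\Gamma$. Dropping $\mathcal U$ from the finite expectation values costs $O(m_b)$, which completes the proof of (I).

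To obtain Eqs. (10)–(12), put $\bar e_{\mathbf k}=Pe_{\mathbf k}P$. These operators obey [14]

$$\bar e_{\mathbf k}\bar e_{\mathbf k'}=e^{(\mathbf k\cdot\mathbf k'+i\mathbf k\wedge\mathbf k')/2}\,\bar e_{\mathbf k+\mathbf k'},$$

where the orientation of the wedge product does not affect the result. Substituting $Q=1-P$ gives

$$P[D,e_{\mathbf k}]P=\frac{2i}qf_{\mathbf k}\,\bar e_{\mathbf k+\mathbf q},\qquad P[D^\dagger,e_{-\mathbf k}]P=\frac{2i}qf_{\mathbf k}\,\bar e_{-\mathbf k-\mathbf q},$$

$$P\big([D^\dagger,[D,e_{\mathbf k}]]+[E,e_{\mathbf k}]\big)P=-\frac2{q^2}\,g_{\mathbf k}\,\bar e_{\mathbf k}.$$

The product rule, applied to $V=(2\mathcal A)^{-1}\sum_{\mathbf k}v(\mathbf k)\sum_{i\ne j}e_{\mathbf k}(i)\,e_{-\mathbf k}(j)$, then yields Eqs. (10) and (11).

We next prove (II). For an LLL label $\alpha$, both $\bar Lc_\alpha$ and $[Y_\mu^\dagger,c_\alpha]$ are superpositions of products of at most three LLL operators, with bounded total weight. The same holds for $c_\alpha^\dagger$. Each commutator therefore lengthens a product of $l$ operators by at most two and multiplies its weight by at most $Cl$. Starting from $Y_\nu$, which has weight $O(\mathcal A)$, we find

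$$|\mathcal M_k|\le C^{k+1}k!\,.\tag{27}$$

Convergent subsequences thus exist. A measure with these moments has an analytic characteristic function, and so is unique.

Let $\tau$ be the measure in Eq. (22) for the operators $Y_\mu$, and let $\tau^{(l)}$ be the measure for $\mathcal UY_\mu$ truncated at order $l$. Since $\|\mathcal UY_\mu-Y_\mu\|=O(m_b^{1/2})$, the two measures differ by $O(m_b^{1/2})$ in total variation.

Repeated commutators of $Y_\nu$ with $h$ equal those with $\bar h$, up to terms of type $*$. By Eq. (20), for each $k$ and sufficiently large $l$,

$$\int\lambda^kd\tau^{(l)}=\mathcal M_{k+1}+O(m_b).$$

The measures $\tau$ are therefore tight. The bounds on higher moments let each moment pass to the limit, so every weak limit of $\tau$ has the moments $\lim\mathcal M_{k+1}$. By uniqueness $\tau\to\bar\tau$, and Eqs. (9) and (22) give Eq. (13).

The limiting correlations are those of the projected model in equilibrium. To see this, consider a clean system at fixed $T$ and $\zeta$. Average the state over magnetic translations, which changes none of the quantities above. Then $\langle c_\alpha^\dagger c_\alpha\rangle\le CN_n/\mathcal A$ at every position.

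Now take $A$ in Eq. (14) to be a polynomial in LLL operators. By the argument for (c), the terms with excited legs contribute $O(m_b^{1/2})$. The limiting correlations thus satisfy Eq. (14) with $\bar V$ in place of $H$, and this is the standard characterization of equilibrium states [10]. The quantities $\mathcal C$ and $\mathcal M_k$ are absolutely convergent integrals of these correlations. Whenever the infinite projected model has a unique translation invariant equilibrium state, the limits $m_b\to0$ and $\mathcal A\to\infty$ of $\tilde K$ therefore commute.

We can now return to the composite fermions.

**(III)** *In the setting of (II), suppose that $q$ and $n_e$ have nonzero limits, and fix $m^*>0$. Then $\tilde\Pi^*$ and its inverse converge to finite limits at all $\omega$ in the upper half plane outside a discrete set.*

Indeed, $\bar K$ is analytic in $\omega$ and tends to $\mathcal C$ as $\omega\to i\infty$. We have $\det\mathcal C=-\kappa^2\ne0$ and $(\mathcal C^{-1})_{11}=0$. It follows that, as $\omega\to i\infty$,

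$$\det\big(\bar K^{-1}-\mathcal F_1-U\big)\sim\Big(\frac{m^*\omega}{n_eq}\Big)^2.$$

Neither this determinant nor $\det\bar K$ vanishes identically, so their zeros are isolated. Away from these zeros, Eq. (6) and its inverse converge. This is the regularity that SSH conjectured.

Equation (13) also supplies exact sum rules. Taking $m_b\to0$ and then $\omega\to i\infty$, we find at every filling

$$\frac{\tilde K_{01}}{iq}\to\frac\nu{2\pi}\,\frac{1-e^{-q^2/2}}{q^2/2},\qquad \tilde K_{11}\to\frac{\langle\Gamma\rangle}{\mathcal A}.\tag{28}$$

At $\nu=\frac12$ the first of these agrees with the Levin–Son relation [5]. As a further check, the $\mathbf k=-\mathbf q$ term of Eq. (10) is $-i\kappa v(q)\bar\rho_{\mathbf q}$ for large $N$, which reproduces the Hartree term of that relation.

In M²RPA at $\nu=1/\tilde\phi$, the matrix $[\tilde\Pi^*]^{-1}+\mathcal F_1$ is diagonal, and its 11 entry vanishes in the same limit. This gives $|\tilde K_{01}|/q\to\nu/2\pi$. At every even denominator, M²RPA therefore has the exact singular structure (5) but an incorrect finite part.

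In summary, a Bohr magneton on each electron accounts for the whole divergence of the response as $m_b\to0$, in arbitrarily large systems and with or without a gap. What remains is the LLL response of the operators in Eq. (8), together with the contact term in Eq. (9).

The proof has three limitations. Condition (2) excludes an unscreened $1/r$ tail and a layer of zero thickness. Frequencies are kept off the real axis, so we control spectra at any fixed resolution but not static susceptibilities, which may diverge at a phase transition. Finally, the rate $O(m_b)$ is proved for (I), while (II) and (III) assert convergence without a rate.

---

**References**

[1] J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989); A. Lopez and E. Fradkin, Phys. Rev. B **44**, 5246 (1991); B. I. Halperin, P. A. Lee and N. Read, Phys. Rev. B **47**, 7312 (1993).

[2] S. H. Simon, A. Stern and B. I. Halperin, arXiv:cond-mat/9604103; see also S. H. Simon, arXiv:cond-mat/9608147.

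[3] S. H. Simon and B. I. Halperin, Phys. Rev. B **48**, 17368 (1993).

[4] D. T. Son, arXiv:1306.0638; M. Geracie, D. T. Son, C. Wu and S.-F. Wu, arXiv:1407.1252.

[5] M. Levin and D. T. Son, arXiv:1612.06402.

[6] D. X. Nguyen, T. Can and A. Gromov, arXiv:1612.07799.

[7] S. L. Sondhi and S. A. Kivelson, Phys. Rev. B **46**, 13319 (1992).

[8] R. Rajaraman and S. L. Sondhi, arXiv:cond-mat/9406020; see also J. Martinez and M. Stone, Int. J. Mod. Phys. B **7**, 4389 (1993).

[9] N. Read, arXiv:cond-mat/9804294; D. X. Nguyen and D. T. Son, arXiv:2101.02213.

[10] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, 1997), Sec. 5.3.

[11] S. Bachmann and G. De Nittis, arXiv:2406.15670.

[12] S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

[13] J. Fröhlich, Ann. Inst. H. Poincaré A **19**, 1 (1973).

[14] S. M. Girvin, A. H. MacDonald and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).
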